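# Generating functions compute Floer homology on $\mathbb{CP}^n$, and the nonlinear Maslov index extends the Entov–Polterovich quasimorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generating function homology of any Hamiltonian on $\mathbb{CP}^n$ is isomorphic to its filtered Floer homology, over any coefficient ring. We deduce a Courant–Fischer formula for Floer spectral invariants. We also show that Givental's asymptotic nonlinear Maslov index on $\mathbb{RP}^{2n+1}$ restricts to the Entov–Polterovich quasimorphism over $\mathbb F_2$. This answers questions of Allais and of Borman–Zapolsky. The proof uses Lipyanskiy's idea of matching an equation on a Hamiltonian $G$-space with the holomorphic curve equation in its quotient.

## 1. Introduction

Let $M=\mathbb{CP}^n$, $n\ge1$, with lines of area $1$, and put $d=n+1$. Hamiltonian dynamics on $M$ has two parallel theories.

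- Floer theory gives groups $HF_*^{(a,b)}(H)$, spectral invariants, and the Entov–Polterovich quasimorphisms [EP].
- Generating functions on $\mathbb C^d$ give Givental's nonlinear Maslov index [G], its lens space version [GKPS], Théret's rotation numbers [T], and Allais's groups $G_*^{(a,b)}(H)$ [A].

**Problem 1** (Allais [A, §2]). Is $G_*^{(a,b)}$ isomorphic to $HF_*^{(a,b)}$, compatibly with the inclusion and boundary morphisms?

**Problem 2** (Borman–Zapolsky [BZ, §1.3]). Can an Entov–Polterovich quasimorphism be obtained from a monotone quasimorphism on the universal cover of the contactomorphism group of a prequantization? They note that this is open even for $\mathbb{RP}^3\to\mathbb{CP}^1$.

**Previous results.** Viterbo [V] and Milinković–Oh [MO] identified generating function homology with Floer homology in exact settings, where there are no holomorphic spheres. On $\mathbb{CP}^n$, the two theories were known to have the same generators, actions, indices and local homology [T, A]. Ben Simon [B] proved that Givental's quasimorphism has the Calabi property, so it agrees with Entov and Polterovich's on isotopies with displaceable support. Cant–Kilgore–Zhang [CKZ] recently built an analogue of Givental's index from equivariant Floer theory on $\mathbb C^d$. Albers–Shelukhin–Zapolsky have announced Floer-theoretic spectral invariants for prequantizations. I know of no earlier global comparison of the two theories on $\mathbb{CP}^n$.

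**New results.** Let $H:S^1\times M\to\mathbb R$ be any smooth Hamiltonian, with action spectrum $\operatorname{Spec}H$.

**Theorem A.** For every coefficient ring and every finite set $A\subset\mathbb R\setminus\operatorname{Spec}H$, there are graded isomorphisms
$$G_*^{(a,b)}(H)\cong HF_*^{(a,b)}(H)\qquad(a<b\text{ in }A)$$
that commute with all maps in the long exact sequences of triples. Over a field, one can take $A=\mathbb R\setminus\operatorname{Spec}H$.

In each degree the groups stabilize as $a\to-\infty$ or $b\to+\infty$. So infinite windows are covered, and the two barcodes coincide.

Over a field $\mathbb F$ we have $HF_{2j}(H)\cong\mathbb F$ for every $j\in\mathbb Z$. Let $c_j(H;\mathbb F)$ be the spectral invariant of a generator. Thus $c_0$ belongs to the point class, $c_n$ belongs to $[M]$, and $c_{j+d}=c_j+1$. For a loop $x=\sum x_le^{2\pi ilt}$ in $\mathbb C^d$, set
$$R_H(x)=\frac{\int_0^1|x|^2H_t([x])\,dt-\sum_l l|x_l|^2}{\int_0^1|x|^2dt}.$$
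This is the functional of Fortune and Weinstein [Fo]. Let $E_N$ be the space of loops with $x_l=0$ for $|l|>N$.

**Theorem B.** The spectral invariants defined by generating functions equal the $c_j$. Moreover,
$$c_j(H;\mathbb F)=\lim_{N\to\infty}\ \inf_{\sigma}\ \max_{\sigma}R_H,$$
where $\sigma$ runs over cycles representing the generator of $H_{2(j+dN)}(\mathbb P(E_N);\mathbb F)$.

Put $\zeta_{\mathbb F}(H)=\lim_k c_n(kH_{kt};\mathbb F)/k$. For $H$ of mean zero, $-\operatorname{vol}(M)\,\zeta_{\mathbb F}$ is the Entov–Polterovich quasimorphism over $\mathbb F$.

For a prime $p$, the pullback of $H$ generates a contact isotopy $\phi_H$ of $L_p=S^{2n+1}/\mathbb Z_p$. Let $\mu_p$ be the nonlinear Maslov index of [GKPS], and let $\bar\mu_p$ be its homogenization. Lemma 9 shows that $\bar\mu_2$ is independent of the construction of generating functions, so it is Givental's invariant.

**Theorem C.** For every prime $p$,
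$$\mu_p(\phi_H)=2\big(n-\max\{j:c_j(H;\mathbb F_p)\le0\}\big),\qquad \bar\mu_p(\phi_H)=2d\,\zeta_{\mathbb F_p}(H).$$
In characteristic zero, $2d\,\zeta_{\mathbb Q}(H)=\lim_{p\to\infty}\bar\mu_p(\phi_H)$.

Since $\bar\mu_p$ is a monotone quasimorphism [GKPS], Problem 2 has a positive answer for every $\mathbb{CP}^n$. By [BZ, §§1.2–1.3], it follows that the preimage in $L_p$ of any $\zeta_{\mathbb F_p}$-superheavy set cannot be displaced by a contact isotopy.

**Method.** Lipyanskiy [L] couples an equation upstairs to holomorphic curves in a symplectic quotient. Along a seam, the upstairs solution must lie in the moment level and project to the downstairs one. This avoids an adiabatic limit (see also [DFL]).

We apply this matching to $\mathbb C^d/\!/S^1$. The upstairs equation is linear: it says that a loop has no Fourier modes above $N$. On the seam, $R_H$ equals the symplectic action. Matched pairs therefore give a filtered map from the Floer complex to a finite-dimensional Morse complex. We show that this map is triangular, following Abbondandolo–Schwarz [AS] and Abbondandolo–Kang [AK].

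We use the standard foundations of Morse homology and monotone Floer theory. These are Fredholm theory, Gromov–Floer compactness with compact Lagrangian boundary conditions, gluing at nondegenerate ends, and coherent orientations [MS, Fr, FH, WW].

## 2. Conventions

On $V=\mathbb C^d$ use the real inner product, $\omega_0(v,w)=\langle iv,w\rangle$, and $\lambda_z=\frac12\omega_0(z,\cdot)$. Let $S=\{\pi|z|^2=1\}$, with quotient map $\mathrm{pr}:S\to M$. Hamiltonian vector fields satisfy $\omega(X_H,\cdot)=-\mathrm dH$.

A loop $\gamma$ with capping $w$ has action $\mathcal A=\int H_t(\gamma)dt-\int w^*\omega$. A nondegenerate capped orbit $\alpha$ has degree $|\alpha|=n-\mu_{CZ}(\alpha)$. For small autonomous $H$ and constant cappings, this is the Morse index. Adding area $1$ to the capping lowers $\mathcal A$ by $1$ and the degree by $2d$.

The set $\operatorname{Spec}H$ is closed and nowhere dense. For degenerate $H$, the Floer groups at finitely many nonspectral levels are those of any sufficiently close nondegenerate Hamiltonian.

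Set $\hat H_t(z)=\pi|z|^2H_t([z])$. This function is smooth away from $0$ and has Lipschitz gradient. Its flow $\Phi_t$ commutes with $\mathbb C^*$, and on $S$
$$X_{\hat H}(z)=2\pi iH([z])z+(\text{horizontal lift of }X_H).\tag{1}$$

Since $S$ is $2$-connected, a loop $x$ in $S$ determines a capping of $\mathrm{pr}\circ x$, of area $\int x^*\lambda=\pi\sum l|x_l|^2$. Hence
$$R_H(x)=\mathcal A(\mathrm{pr}\circ x)\qquad\text{for loops }x\text{ in }S.\tag{2}$$
By (1), capped orbits $\alpha$ of action $c$ correspond to $1$-periodic orbits $x_\alpha\subset S$ of $\widehat{H-c}$, up to a constant phase. These are the critical points, normalized to lie in $S$, of
$$\mathcal L_c(x)=P_c(x)-\pi\sum l|x_l|^2=\pi\|x\|^2(R_H(x)-c),\qquad P_c(x)=\int_0^1\widehat{(H-c)}_t(x)\,dt .$$

Here $\|\cdot\|$ is the $L^2$ norm. We write $E_{\le N}$ and $E_{<-N}$ for the subspaces of $L^2(S^1,V)$ with the indicated Fourier modes. The projections to $E_{\le N}$ and $E_N$ are $\Pi_{\le N}$ and $\Pi_N$.

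Fix a finite set $A$ as in Theorem A. Fix also a compact interval $I$ containing $A$ in its interior, with endpoints outside $\operatorname{Spec}H$.

## 3. Finite-dimensional models

### 3.1 Families

Let $W$ be a Hermitian space of complex dimension $d(2N+1)$. A *family* on $W$ consists of $C^1$ functions $F_a$, $a\in A$, with the following properties:

- $F_a(sx)=|s|^2F_a(x)$ for $s\in\mathbb C$;
- $F_a$ is nonincreasing in $a$;
- $F_a$ has no nonzero critical point.

Put $U_a=\{F_a<0\}\subset\mathbb P(W)$. By Euler's identity, $0$ is a regular value of $F_a$ on the unit sphere. So $U_a$ is homotopy equivalent to $\{F_a\le0\}$.

For $X\subset\mathbb P(W)$ and a field $\mathbb F$, let $\operatorname{ind}X$ be the number of powers $h^0,h^1,\dots$ of the hyperplane class that are nonzero in $\check H^*(X;\mathbb F)$. The invariants of a family are the groups $H_{*+2dN}(U_b,U_a)$, with their exact sequences, and the integers
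$$\iota(a)=\operatorname{ind}U_a-dN.$$
Two families are *equivalent* if these invariants are isomorphic. Signs depending only on the degree can be absorbed into the isomorphisms.

**Lemma 1.** Every family sufficiently $C^1$-close to a given family on the unit sphere is equivalent to it.

*Proof.* For small $\varepsilon$ and $F'$ close to $F$, we have $|F_a-F'_a|<\varepsilon$ on the sphere, and neither function has a critical value in $[-3\varepsilon,3\varepsilon]$. In the chain
$$\{F_a<-\varepsilon\}\subset\{F'_a<0\}\subset\{F_a<\varepsilon\}\subset\{F'_a<2\varepsilon\},$$
each composite of two consecutive inclusions is a homotopy equivalence. So all three inclusions induce isomorphisms, naturally in $a$. ∎

**Lemma 2.** Let $W=W_0\oplus W_+\oplus W_-$ with $\dim_{\mathbb C}W_\pm=dr$. Suppose each $F_a$ is strongly convex along $W_+$ and strongly concave along $W_-$. Then $\bar F_a=\max_{W_-}\min_{W_+}F_a$ is an equivalent family on $W_0$.

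*Proof.* Put $F'_a=\min_{W_+}F_a$. The linear projection $\{F_a<0\}\to\{F'_a<0\}$ has convex fibres and a continuous section, given by the minimizer. So it is a homotopy equivalence. The same holds for $\{F'_a\ge0\}\to\{\bar F_a\ge0\}$. Both projections are independent of $a$ and preserve $h$.

For open sets $U_a\subset U_b$ with complements $K_a\supset K_b$ in $\mathbb{CP}^k$, Alexander–Lefschetz duality gives
$$H_*(U_b,U_a)\cong\check H^{2k-*}(K_a,K_b),\qquad \operatorname{ind}U_a+\operatorname{ind}K_a=k+1.$$
Applying this to $F'$ and to $\bar F$ gives the required shifts, $2dr$ in degree and $dr$ in index. ∎

### 3.2 Generating functions

Choose an odd number $m=2N+1$ and times $0=t_0\le\dots\le t_m=1$. Choose continuous nondecreasing functions $\chi_k:I\to[-\theta,\theta]$ with $\sum_k\chi_k(c)=c$, where $\theta<1/2$. Put
$$\sigma_k=e^{-2\pi i\chi_k(c)}\Phi_{t_k}\Phi_{t_{k-1}}^{-1}.$$
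We require the mesh to be small in terms of $H$ and $\theta$, so that $\mathrm{id}+\sigma_k$ is bi-Lipschitz. Then there is a unique homogeneous function $f_k$ with
$$\nabla f_k\big(\tfrac12(z+\sigma_kz)\big)=i(z-\sigma_kz).$$
By the Hamilton–Jacobi equation, its derivative with respect to $\chi_k$ is $-\pi|z|^2\le0$. On $V^m$ define
$$F_c(w)=\sum_kf_k(w_k)-Q_m(w),\qquad Q_m(w)=2\sum_{j<k}(-1)^{j+k+1}\omega_0(w_j,w_k).$$

We need two identities:
$$Q_m(w)=\sum_{|l|\le N}m\tan(\pi l/m)\,|x_l|^2\quad\text{if }w_k=x(k/m),\ x\in E_N,\tag{3}$$
$$Q_{m+2}=Q_m+2\omega_0(w_{m+1}-q,\,w_{m+2}-q),\qquad q=\sum_{k\le m}(-1)^{k+1}w_k.\tag{4}$$
Identity (4) follows by expansion. For (3), write $Q_m=\sum_j\sum_{r=1}^{m-1}(-1)^{r+1}\omega_0(w_j,w_{j+r})$ with cyclic indices. Then use $\sum_r(-1)^{r+1}\sin(2\pi lr/m)=\tan(\pi l/m)$.

By (3), the substitution $w_k=(v_k+v_{k+1})/2$ turns $F_c$ into the generating function of [A, §3.2]. (Allais's Hamiltonian is $-\pi H$.) By (4), appending $(\sigma,\mathrm{id})$ to the tuple is the composition formula of [T, GKPS], with base variable $q$. So their iterated compositions also have this form, after a linear change of variables.

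The function $F_c$ generates $e^{-2\pi ic}\Phi_1$, and its nonzero critical points correspond to the nonzero fixed points of that map. Thus $(F_a)_{a\in A}$ is a family. By definition,
$$G_*^{(a,b)}(H)=H_{*+2dN}(U_b,U_a).$$
The generating function spectral invariants are the values of $c$ at which $\iota(c)$ jumps, counted with multiplicity.

### 3.3 Comparison with Fourier truncations

For large $N$ and $c\in I$, the functional $\mathcal L_c$ is strongly convex along $E_{<-N}$. Define
$$B_c(y)=\min_{z\in E_{<-N}}\mathcal L_c(y+z),\qquad y\in E_N.$$

**Proposition 3.** Up to equivalence, $(F_a)$ is independent of the choices in §3.2. For all large $N$, both $(\mathcal L_a|_{E_N})$ and $(B_a)$ are families equivalent to it.

*Proof.* By (4), appending two identity maps adds a Hermitian form of signature $(d,d)$ in new variables. By Lemma 2 this is an equivalence. After doing so enough times, deform the data linearly to $t_k=k/m$ and $\chi_k=c/m$. The generated map stays fixed, so Lemma 1 applies along the deformation. This proves independence.

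Now use the uniform data, and identify $V^m$ with $E_N$ as in (3). Each of the three models comes from a functional
$$P^N_c(x)-\sum_{l\in\Lambda_N}\kappa_l|x_l|^2$$
on the loops with modes in $\Lambda_N$:

| model | $\Lambda_N$ | $\kappa_l$ | $P^N_c(x)$ |
|---|---|---|---|
| $F_c$ | $[-N,N]$ | $m\tan(\pi l/m)$ | $\sum_kf_k((\Pi_Nx)(k/m))$ |
| $\mathcal L_c$ on $E_N$ | $[-N,N]$ | $\pi l$ | $P_c(x)$ |
| $B_c$ | $(-\infty,N]$ | $\pi l$ | $P_c(x)$ |

On the unit sphere, $\sigma_k=\mathrm{id}+m^{-1}X_{\widehat{(H-c)}_{k/m}}+O(m^{-2})$ in $C^1$. Hence the maps $m\nabla f_k$ are uniformly Lipschitz, and
$$m\nabla f_k(w)=\nabla\widehat{(H-c)}_{k/m}(w)+O(|w|/m).$$
By the discrete Parseval identity, all the maps $\nabla P_c^N$ have a common Lipschitz constant $K$ on $L^2$. Moreover, $\nabla P^N_c(x)\to\nabla P_c(x)$ weakly for every $x$. When $x$ and the test vector are trigonometric polynomials, this is convergence of Riemann sums. The general case follows from the Lipschitz bound.

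We apply the saddle point reduction of Amann and Zehnder [AZ]. Fix $\ell\ge K/\pi$. Since $|\kappa_l|\ge\pi|l|$, each functional is strongly convex in the modes $l<-\ell$ and strongly concave in the modes $l>\ell$. Partial minimization preserves these properties, so they also hold for $B_c$. The saddle point over $y\in E_\ell$ solves
$$z_N=T_N\nabla P^N_c(y+z_N).$$
Here $T_N$ is diagonal, with entries $1/(2\kappa_l)$ for $l\in\Lambda_N$, $|l|>\ell$, and zero otherwise. The right side is a contraction with constant at most $1/2$.

In each model, $T_N$ converges in norm to the compact operator $T$ with entries $1/(2\pi l)$ for $|l|>\ell$. Let $z$ solve $z=T\nabla P_c(y+z)$. Then
$$\|z_N-z\|\le2\|T_N\nabla P^N_c(y+z)-T\nabla P_c(y+z)\|\longrightarrow0.$$
The reduced gradients are $\Pi_\ell\nabla P^N_c(y+z_N)-(2\kappa_ly_l)_l$. They converge pointwise and are uniformly Lipschitz.

Using Euler's identity, all three reduced functions therefore converge in $C^1$, on the unit sphere of $E_\ell$, to the reduction $\bar{\mathcal L}_c$ of the full functional. Critical points of $\bar{\mathcal L}_a$ correspond to those of $\mathcal L_a$, so there are no nonzero ones for $a\in A$. Lemmas 1 and 2 finish the proof. ∎

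## 4. A Morse function

Call $H$ *adapted* if it is nondegenerate and every $x_\alpha$ lies in some $E_{\le N}$.

**Lemma 4.** Adapted Hamiltonians are $C^\infty$-dense.

*Proof.* Start with a nondegenerate $H$. Recapping multiplies $x_\alpha$ by $e^{2\pi ikt}$. So it suffices to treat one lift $x$, of action $c$, for each of the finitely many orbits.

Put $y=\Pi_Nx$ with $N$ large. Let $\varphi$ be the scalar function with only nonpositive modes, real mean, and $\operatorname{Re}\varphi=-\frac12\log(\pi|y|^2)$. Then $x'=e^\varphi y$ is a loop in $S$, lies in $E_{\le N}$, and tends to $x$ in $C^\infty$ as $N\to\infty$.

The error $\dot x'-X_{\widehat{H-c}}(x')$ is small and tangent to $S$. By (1), vectors in $T_zS$ correspond bijectively to $1$-jets of functions at $[z]$. So a small change of $H$ near the graph of the orbit in $S^1\times M$ removes the error. The graphs of distinct orbits are disjoint. By nondegeneracy, a small perturbation creates no further orbits. ∎

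Assume until §6 that $H$ is adapted. Let $\mathcal P$ be the finite set of capped orbits with action in $I$.

Write $z_c(y)$ for the minimizer defining $B_c(y)$. Then $\partial_cB_c(y)=-\pi\|y+z_c(y)\|^2<0$ for $y\ne0$. Define $\tau:\mathbb P(E_N)\to I$ by $B_{\tau(y)}(y)=0$. Where there is no root in $I$, set $\tau=\min I$ if $B_c(y)<0$ on $I$, and $\tau=\max I$ otherwise.

The function $\tau$ is continuous, and it is $C^1$ on $U=\tau^{-1}(\operatorname{int}I)$. Also $\{\tau<a\}=\{B_a<0\}$ for $a\in A$. For smooth nonzero $x\in E_{\le N}$ and $c\in I$,
$$R_H(x)\le c\quad\Longrightarrow\quad\Pi_Nx\ne0\ \text{ and }\ \tau([\Pi_Nx])\le c.\tag{5}$$
If $\tau([\Pi_Nx])=R_H(x)=c\in\operatorname{int}I$, then $x$ is the minimizer of $\mathcal L_c$ over $\Pi_Nx$.

We use the Conley–Zehnder index theorem [CZ] in the following form. Let $\Sigma(t)$ be a loop of real symmetric operators on $V$ such that $i\partial_t+\Sigma$ is invertible. For large $N$, its quadratic form on $E_{\le N}$ has Morse index $2dN+d-\mu_{CZ}(\Psi)$, where $\dot\Psi=i\Sigma\Psi$ and $\Psi(0)=\mathrm{id}$.

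**Lemma 5.** For large $N$, the critical points of $\tau$ in $U$ are exactly the points $y_\alpha=[\Pi_Nx_\alpha]$, $\alpha\in\mathcal P$. Near $y_\alpha$ the function $\tau$ is smooth and Morse, with value $\mathcal A(\alpha)$ and index $|\alpha|+2dN$.

*Proof.* Critical points of value $c$ correspond to complex lines of solutions $x\in E_{\le N}$ of
$$\mathcal G_N(x,c):=i\dot x+\Pi_{\le N}\nabla\hat H(x)-2\pi cx=0.$$
Since $H$ is adapted, each $(x_\alpha,\mathcal A(\alpha))$ with $\alpha\in\mathcal P$ is a solution for large $N$.

Conversely, take solutions with $N\to\infty$, $c\in I$ and $\pi\|x\|^2=1$. They are bounded in $H^1$, so a subsequence converges in $L^2$. By the equation it converges in $H^1$, and the limit is some $x_\alpha$ up to phase.

Let $c=\mathcal A(\alpha)$ and $\mathsf H=i\partial_t+\nabla^2\widehat{(H-c)}(x_\alpha)$. By $\mathbb C^*$-equivariance, the linearized flow sends $s\,x_\alpha(0)$ to $s\,x_\alpha(t)$ for all $s\in\mathbb C$. It therefore preserves the symplectic complement of $\mathbb Cx_\alpha(t)$. On that complement, $\mathrm{pr}_*$ identifies it with the linearized flow of $H$. Hence $\ker\mathsf H=\mathbb Cx_\alpha$.

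On the slice $x_\alpha+(\mathbb Cx_\alpha)^\perp$, the derivative of $\mathcal G_\infty$ is $(\eta,s)\mapsto\mathsf H\eta-2\pi sx_\alpha$. Since $\mathsf H$ is self-adjoint, this map is bounded below from $H^1\times\mathbb R$ to $L^2$. We have $\|1-\Pi_{\le N}\|_{H^1\to L^2}\to0$, so the derivatives of $\mathcal G_N$ converge in norm, uniformly near $(x_\alpha,c)$. Thus, for all large $N$, the map $\mathcal G_N$ is injective on a fixed neighbourhood in the slice. This excludes other critical points.

The same estimate shows that $\Pi_{\le N}\mathsf H$ on $E_{\le N}$ has kernel $\mathbb Cx_\alpha$ and a spectral gap independent of $N$. Since $x_\alpha$ vanishes nowhere, the implicit function theorem in $H^1$ shows that $\tau$ is smooth near $y_\alpha$. Partial minimization preserves index and nullity. So $y_\alpha$ is nondegenerate, and its index is that of $\mathsf H+\delta$ on $E_{\le N}$, for a fixed small $\delta>0$.

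The flow associated with $\mathsf H+\delta$ splits in the same way and acts by $e^{i\delta t}$ on the first summand. Extending $x_\alpha$ to a disc in $S$ extends the splitting and gives the capping trivialization of $\alpha$. The Conley–Zehnder index is therefore $1+\mu_{CZ}(\alpha)$. The Morse index is $2dN+n-\mu_{CZ}(\alpha)$, as claimed. ∎

Fix such an $N$. Choose a smooth Morse–Smale descending pseudo-gradient for $\tau$ on $U$ that is a negative gradient near the critical points. Let $W^s(\beta)$ be the stable manifold of $y_\beta$. It has codimension $|\beta|+2dN$.

After the shift by $2dN$, the filtered Morse complex $CM$ computes the groups of the family $(B_a)$ and their exact sequences. The $C^1$ regularity of $\tau$ causes no difficulty, since we may smooth it away from its critical points while keeping the same pseudo-gradient.

## 5. The mixed equation

Fix a generic compatible $J=(J_t)$. Let $CF$ be the integral Floer complex in the window $I$.

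**Theorem 6.** There is a filtered chain isomorphism $CF_*\to CM_{*+2dN}$.

### 5.1 Matched pairs

Let $C=(-\infty,0]\times S^1$. Let $\nu(s,t,\cdot)$ be a small vector field on $M$, supported in $-2\le s\le-1$. A *matched pair* for a capped orbit $\alpha$ is a pair of smooth maps $u:C\to M$ and $x:S^1\to S$ satisfying
$$\partial_su+J_t(\partial_tu-X_H)=\nu(s,t,u),\qquad u(-\infty,\cdot)=\mathrm{pr}\circ x_\alpha,$$
$$x\in E_{\le N},\qquad \mathrm{pr}\circ x=u(0,\cdot),\qquad\int x_\alpha^*\lambda+\int_Cu^*\omega=\int x^*\lambda,$$
with $u$ of finite energy. Let $\mathcal M(\alpha)$ be the set of matched pairs modulo the free action of constant phases on $x$.

The condition $x\in E_{\le N}$ means that
$$x(t)=e^{2\pi iNt}g(e^{-2\pi it})$$
for a holomorphic disc $g:\mathbb D\to V$. Fold the domain along the seam. Then $(u,g)$ becomes a perturbed holomorphic map into $M\times\overline V$ with boundary on the compact Lagrangian $\{(\mathrm{pr}\,z,z):z\in S\}$. This is Lipyanskiy's matching condition.

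Integrating the derivative of the action along $u$ and using (2) gives
$$R_H(x)+\tfrac12\int_C|\partial_su|^2\le\mathcal A(\alpha)+\tfrac12\|\nu\|_\infty^2.\tag{6}$$
Stokes' theorem and the maximum principle give
$$\int_{\mathbb D}g^*\omega_0=N-\int x^*\lambda\le N+R_H(x)+\|H\|_\infty,\qquad\pi|g|^2\le1.\tag{7}$$

**Lemma 7.** For generic $\nu$, the space $\mathcal M(\alpha)$ is a manifold of dimension $|\alpha|+2dN$. These manifolds have orientations compatible with gluing Floer cylinders.

*Proof.* We work with $W^{1,4}$ maps $(u,g)$ satisfying the seam condition. A variation $(\xi,k)$ satisfies $k\in T_gS$ and $\mathrm{pr}_*k=\xi$ on the seam.

*Regularity.* Suppose a pair of sections annihilates the image of the universal linearization. Varying $\nu$ shows that its component on $C$ vanishes for $-2<s<-1$. By unique continuation, that component vanishes everywhere.

Every $k$ tangent to $S$ along $\partial\mathbb D$ can be completed to a variation $(\xi,k)$. So it remains to show that $\bar\partial$ is surjective on such $k$. First solve the $\bar\partial$-equation with no boundary condition. Then replace the solution $k$ by $k-\varphi g$, where $\varphi$ is holomorphic and $\operatorname{Re}\varphi=\pi\langle g,k\rangle$ on $\partial\mathbb D$. This enforces the boundary condition. The Sard–Smale theorem now applies.

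*Index.* Choose a smooth map $\tilde x:\mathbb D\to S$ with $\tilde x(e^{-2\pi it})=x(t)$. On $\partial\mathbb D$ we have $g(z)=z^N\tilde x(z)$. Split $V=\mathbb C\tilde x\oplus(\mathbb C\tilde x)^\perp$. Deform the lower order terms, and deform $J_t$ near the seam to the standard structure through compatible ones. The operator becomes the direct sum of two operators:

1. The scalar operator $\bar\partial$ with boundary condition $i\mathbb Rz^N$. It has index $2N+1$.
2. A Cauchy–Riemann operator on $(u\cup\mathrm{pr}\,\tilde x)^*TM$ over the plane $C\cup\mathbb D$, with a pole of order at most $N$ allowed at $0$.

By the area condition, this plane is the reversed capping of $\alpha$. Without the pole, the second operator therefore has index $|\alpha|$. The pole adds $2nN$. The total is $|\alpha|+2dN+1$, and dividing by $S^1$ gives the stated dimension.

*Orientations.* The first operator is fixed, and the principal parts at the pole form a complex vector space. The space of choices of $\tilde x$ is connected, because $\pi_2(S)=0$. So the determinant line is canonically identified, up to positive scalars, with that of a reversed capping of $\alpha$. Orient these capping lines. Linear gluing of these lines defines the signs in the Floer differential. Our identification is made away from the cylindrical end, so it commutes with that gluing. ∎

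### 5.2 Compactness

Choose $\varepsilon>0$ so that distinct points of $\mathcal A(\mathcal P)\cup\partial I$ are more than $2\varepsilon$ apart. Assume $\|\nu\|_\infty^2\le\varepsilon$. By (5) and (6), for $\alpha\in\mathcal P$ there is a well-defined map
$$\mathrm{ev}:\mathcal M(\alpha)\to\mathbb P(E_N),\qquad\mathrm{ev}(u,x)=[\Pi_Nx].$$
Let $\rho$ be a unitary transformation of $E_N$ with $|\tau\circ\rho-\tau|\le\varepsilon$. For $\alpha,\beta\in\mathcal P$ set
$$\mathcal M(\alpha,\beta)=(\rho\circ\mathrm{ev})^{-1}(W^s(\beta)).$$
The unitary group acts transitively on $\mathbb P(E_N)$. So for generic $(\nu,\rho)$ this space is a manifold of dimension $|\alpha|-|\beta|$. It is oriented once we orient the unstable manifolds.

On $\mathcal M(\alpha,\beta)$, inequalities (5) and (6) give
$$\mathcal A(\beta)-\varepsilon\le\tau(\mathrm{ev})\le R_H(x)\le\mathcal A(\alpha)+\varepsilon-\tfrac12\int_C|\partial_su|^2.\tag{8}$$
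In particular, this space is empty unless $\mathcal A(\beta)\le\mathcal A(\alpha)$.

**Lemma 8.** Take a sequence in $\mathcal M(\alpha,\beta)$, allowing the data $(\nu,\rho)$ to vary in a convergent sequence. A subsequence converges, up to bubbling and breaking, to an element of some $\mathcal M(\alpha',\beta')$ with $\alpha',\beta'\in\mathcal P$. Let $r$ be the number of nonconstant Floer or Morse trajectories that split off, and let $e\in\mathbb Z_{\ge0}$ be the total area of the bubbles. Then
$$|\alpha'|-|\beta'|\le|\alpha|-|\beta|-r-2de,$$
$$0\le\mathcal A(\alpha')-\mathcal A(\beta')\le\mathcal A(\alpha)-\mathcal A(\beta).$$
The last inequality is strict unless $r=e=0$. In that case the subsequence converges in the usual topology.

*Proof.* By (7) and (8), the energies are bounded and the images lie in a compact set. So Gromov–Floer compactness applies. The bubbles are spheres in $M$ and discs on the seam Lagrangian. That Lagrangian is simply connected, so every bubble has positive integer area.

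After removal of singularities, the principal component $(u,x)$ is a matched pair for a unique capped orbit $\alpha'$. The area condition can be written
$$\int x_\alpha^*\lambda+\int u^*\omega+\int g^*\omega_0=N.$$
By conservation of area, $\alpha'$ is obtained from $\alpha$ by following the broken Floer trajectory and then adding area $e$ to the capping. Each nonconstant Floer cylinder lowers the action strictly and the degree by at least $1$. The recapping lowers them by $e$ and $2de$.

In particular $\mathcal A(\alpha')\le\mathcal A(\alpha)$, so (5) and (6) give $\Pi_Nx\ne0$. The seam loops are uniformly bounded and converge away from finitely many points. By dominated convergence, their Fourier coefficients converge. Hence the values of $\mathrm{ev}$ converge to $\mathrm{ev}(u,x)$, even when bubbles form on the seam.

Morse compactness now gives $\rho(\mathrm{ev}(u,x))\in W^s(\beta')$, together with a possibly empty broken trajectory from $y_{\beta'}$ to $y_\beta$. Applying (8) to the limit shows that $\alpha'\in\mathcal P$ and $\mathcal A(\beta')\le\mathcal A(\alpha')$. The stated inequalities follow. ∎

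### 5.3 Proof of Theorem 6

For generic data, spaces of negative dimension are empty. Since $2d\ge4$, Lemma 8 excludes bubbling when $|\alpha|-|\beta|\le1$. So the zero-dimensional spaces are finite, and we define
$$\Theta(\alpha)=\sum_{|\beta|=|\alpha|}\#\mathcal M(\alpha,\beta)\,y_\beta.$$
At an end of a one-dimensional space, exactly one Floer or Morse trajectory splits off. Conversely, standard gluing produces exactly one end for each such broken configuration. The Floer gluing takes place in the cylindrical end, away from the seam. Thus $\Theta$ is a chain map, after adjusting signs by degree. It preserves the filtration by (8).

It remains to compute the entries with $\mathcal A(\alpha)=\mathcal A(\beta)=c$.

First take $(\nu,\rho)=(0,\mathrm{id})$, so that (8) holds with $\varepsilon=0$. Then $\partial_su=0$ and $\tau(\mathrm{ev})=R_H(x)=c$. The only point of $W^s(\beta)$ at level $c$ is $y_\beta$. So $x$ is the minimizer over $y_\beta$, and it equals $x_\beta$ up to phase. Therefore $\mathcal M(\alpha,\beta)$ is empty for $\alpha\ne\beta$, and $\mathcal M(\alpha,\alpha)$ consists of the stationary pair.

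We check that the stationary pair is regular. Before dividing by $S^1$, the linearized problem with the constraint $W^s(\alpha)$ has index $1$. Let $(\xi,\eta)$ lie in its kernel, where $\eta\in E_{\le N}$ is the variation of $x$. Then $\partial_s\xi+\mathsf A\xi=0$, where $\mathsf A$ is the Hessian of $\mathcal A$.

Since $x_\alpha$ is critical for $\mathcal L_c$, differentiating (2) twice gives
$$\langle\mathsf H\eta,\eta\rangle=\langle\mathsf A\xi(0),\xi(0)\rangle=-2\int_C|\partial_s\xi|^2\le0.$$
On the other hand, $\Pi_N\eta$ projects to a vector tangent to $W^s(\alpha)$. By the definition of $B_c$,
$$\langle\mathsf H\eta,\eta\rangle\ge\operatorname{Hess}B_c(\Pi_N\eta,\Pi_N\eta)\ge0.$$
So equality holds throughout. This gives $\xi=0$ and $\Pi_N\eta\in\mathbb C\,\Pi_Nx_\alpha$. It also shows that $\eta$ minimizes $\langle\mathsf H\cdot,\cdot\rangle$ on $\eta+E_{<-N}$, so $\eta\in\mathbb Cx_\alpha$. Tangency to $S$ forces $\eta\in i\mathbb Rx_\alpha$. The kernel is one-dimensional, so the operator is surjective.

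By Lemma 8, no breaking or bubbling occurs at equal actions as $(\nu,\rho)\to(0,\mathrm{id})$. The implicit function theorem now shows that, for small generic data, the equal-action entries of $\Theta$ are $\pm\delta_{\alpha\beta}$. Hence
$$\Theta(\alpha)=\pm y_\alpha+(\text{terms of strictly smaller action}),$$
and $\Theta$ is a filtered isomorphism over $\mathbb Z$. ∎

## 6. Proofs of the main theorems

### Proof of Theorem A

Let $A$ be finite. By Lemmas 1 and 4, we may replace $H$ by a nearby adapted Hamiltonian without changing either side. Theorem 6, tensored with the coefficient ring, identifies the Floer groups and their exact sequences with those of $(B_a)$. Proposition 3 identifies these with the generating function groups.

Now work over a field. Choose finite sets $A_1\subset A_2\subset\cdots$ whose union meets every component of $\mathbb R\setminus\operatorname{Spec}H$. Both theories are locally constant in $a$ and $b$, so these levels suffice.

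Let $X_i$ be the nonempty set of isomorphisms over $A_i$. It is a torsor under the units of the finite-dimensional algebra $\mathcal E_i$ of endomorphisms of the Floer system over $A_i$. For fixed $i$, the images of $\mathcal E_k\to\mathcal E_i$ stabilize as $k\to\infty$. Units lift along surjections of finite-dimensional algebras, so the images of $X_k\to X_i$ stabilize too. By the Mittag-Leffler argument, $\varprojlim X_i\ne\emptyset$. ∎

### Proof of Theorem B

We claim that, for $c\notin\operatorname{Spec}H$,
$$\iota(c)>j\iff c_j(H;\mathbb F)<c.\tag{9}$$

For large $N$, the subset $\{R_0<s\}$ of $\mathbb P(E_N)$ has index $d(N+\lceil s\rceil)$. Since $|R_H-R_0|\le\|H\|_\infty$, we can choose nonspectral $a<c<b$ with $\iota(a)\le j<\iota(b)$. Degree minus $2d$ times action is bounded on capped orbits, uniformly for Hamiltonians near $H$. So we can also arrange that all generators of degrees $2j-1$, $2j$ and $2j+1$ have action in $(a,b)$.

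Put $r=2(j+dN)$. By Theorem A, $H^r(U_b,U_a)\cong\mathbb F$. The class $h^{j+dN}$ vanishes on $U_a$ but not on $U_b$, so it lifts to a generator of this group.

If the restriction $H^r(U_b,U_a)\to H^r(U_c,U_a)$ is zero, then $h^{j+dN}$ vanishes on $U_c$. Conversely, if it vanishes on $U_c$, then a generator comes from $H^r(U_b,U_c)$, and the restriction is zero.

So $\iota(c)>j$ exactly when $HF_{2j}^{(a,c)}\to HF_{2j}^{(a,b)}$ is nonzero. This proves (9).

By Proposition 3, (9) holds both for generating functions and for the sublevel sets of $R_H$ on $\mathbb P(E_N)$ with $N$ large. Nonspectral values are dense, so both assertions follow. ∎

### Proof of Theorem C

For a $\mathbb Z_p$-invariant homogeneous function $F$, consider the set $\{F\le0\}$ in the lens space of its domain. Let $\operatorname{ind}_pF$ be the rank of the restriction map from the $\mathbb F_p$-cohomology of that lens space to the Čech cohomology of this set. By definition [GKPS], $\mu_p$ is the drop of $\operatorname{ind}_p$ along a path of generating functions for the isotopy. Taking $\chi_k=c/m$ in §3.2,
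$$\mu_p(\phi_H)=\operatorname{ind}_p(-Q_m)-\operatorname{ind}_p(F_{c=0}).$$

The lens space is a circle bundle over $\mathbb P(V^m)$, and its degree one class generates the cohomology of each fibre. For $S^1$-invariant $F$, the Leray–Hirsch theorem therefore gives $\operatorname{ind}_pF=2\operatorname{ind}\{F\le0\}$. By (3), $\operatorname{ind}_p(-Q_m)=2d(N+1)$.

Next, $\{F_0\le0\}=\bigcap_{c>0}\{F_c\le0\}$. Continuity of Čech cohomology and (9) give
$$\operatorname{ind}\{F_0\le0\}=dN+1+\max\{j:c_j\le0\}.$$
This proves the formula for $\mu_p$.

The sequence $c_j$ is nondecreasing by (9), and $c_{j+d}=c_j+1$. Hence
$$2d\lceil c_n\rceil-2n\le\mu_p(\phi_H)\le2d\lceil c_n\rceil.$$
Applying this to the iterates gives $\bar\mu_p(\phi_H)=2d\,\zeta_{\mathbb F_p}(H)$.

Finally, the triangle inequality and Poincaré duality for spectral invariants [EP] say that $c_n$ is subadditive and $c_0$ is superadditive. So $c_0\le\zeta_{\mathbb F}\le c_n\le c_0+1$. For every field it follows that
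$$\big|\zeta_{\mathbb F}(H)-c_n(kH_{kt};\mathbb F)/k\big|\le1/k.$$
For a nondegenerate Hamiltonian, $c_n$ is determined by the ranks of finitely many integer matrices. So its values over $\mathbb F_p$ and $\mathbb Q$ agree for large $p$. Since $c_n$ is $1$-Lipschitz in the uniform norm, $c_n(\cdot\,;\mathbb F_p)\to c_n(\cdot\,;\mathbb Q)$ for every Hamiltonian. The uniform bound above then gives $\zeta_{\mathbb F_p}(H)\to\zeta_{\mathbb Q}(H)$. ∎

### Independence of the generating function

Givental's original generating functions differ from those of [GKPS], as a footnote in that paper points out. This does not affect the asymptotic index.

**Lemma 9.** Let $\Phi_t$ be the homogeneous lift of a contact isotopy $\phi$ of $\mathbb{RP}^{2n+1}$. Let $F^t(q,\xi)$ be any $C^1$-continuous path of even, $2$-homogeneous generating functions for $\Phi_t$. Then
$$\big|\operatorname{ind}_2F^0-\operatorname{ind}_2F^1+\mu_2(\phi^{-1})\big|\le4d.$$
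Consequently, every such construction has homogenization $\bar\mu_2$.

*Proof.* We use three properties of $\operatorname{ind}_2$ from [G, GKPS]:

- It is constant along paths of functions without nonzero critical points.
- It is additive under direct sums.
- Restriction to a subspace of real codimension $r$ lowers it by an amount between $0$ and $r$.

Let $G^t(q',\xi')$ be the generating functions of [GKPS] for $\Phi_t^{-1}$. Put
$$D^t=F^t(q,\xi)+G^t(q',\xi')-2\omega_0(q,q').$$
Fibre-critical points of $F^t$ correspond bijectively to $z\in V$, through $q=\frac12(z+\Phi_tz)$ and $\nabla_qF^t=i(z-\Phi_tz)$. Those of $G^t$ correspond in the same way to $z'\in V$.

The remaining critical point equations for $D^t$ reduce to $z'=\Phi_tz$ and $\Phi_t^{-1}z'=-z$. These force $z=z'=0$, so $\operatorname{ind}_2D^t$ is constant. On the subspace $\{q=0\}$, the function $D^t$ agrees with $F^t\oplus G^t$. Hence
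$$|\operatorname{ind}_2D^t-\operatorname{ind}_2F^t-\operatorname{ind}_2G^t|\le2d.$$
Comparing $t=0$ with $t=1$ gives the inequality. The last assertion follows from $\bar\mu_2(\phi^{-1})=-\bar\mu_2(\phi)$. ∎
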